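\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sT{\mathcal T}
\def\eps{\varepsilon}\def\hJ{\widehat J}\def\1{\mathbf 1}
\def\ub{\overline\beta}\def\lb{\underline\beta}\def\bQ{\overline Q}

\begin{document}
\title[Critical and supercritical blow-up]{Heat kernel estimates for jump kernels with critical and supercritical blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric pure jump processes on closed subsets of $\R^d$ whose jump kernel is comparable to $|x-y|^{-d-\alpha}$ times a weight that blows up, with exponent $\beta$, on a set of Assouad codimension $\gamma$. Cho, Kim, Song and Vondra\v cek obtained sharp heat kernel estimates for $\beta<\gamma\wedge\alpha$. We prove sharp two-sided estimates for power weights in the whole range $\beta<\gamma$, including the critical case $\beta=\alpha$, and for all weights whose scaling indices lie in $(\alpha,\gamma)$. For $\beta\ge\alpha$ the estimates contain a new length scale, an exponential factor, and terms coming from two and three long jumps.

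We also show that the previously known estimate fails whenever the upper index of the weight lies in $[\alpha,\gamma)$, and that for some of these weights there is no sharp estimate in terms of the weight alone.
\end{abstract}
\maketitle

\section{Introduction}

The heat kernel theory of symmetric jump processes that began with \cite{CK03} mostly concerns jump measures with uniformly bounded tails. This property is lost when the jump kernel blows up on a part $\Sigma$ of the state space, as it does for traces of stable processes and for the nonlocal Neumann problem. The potential theory of such processes in a half-space was developed in \cite{KSV}. Cho, Kim, Song and Vondra\v cek \cite{CKSV} obtained the first sharp heat kernel estimates, and they treated killed processes in \cite{CKSV2}. Both papers require the blow-up exponent to be smaller than the stability index $\alpha$.

The purpose of this paper is to go beyond that threshold. There, a particle at distance $r$ from $\Sigma$ is carried away by a long jump well before time $r^\alpha$, so the near-diagonal lower bound on which \cite{CKSV} is built is no longer true.

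We first fix the setting. A set $E\subset\R^d$ is \emph{$\kappa$-fat} if there is $R_0>0$ such that $E\cap B(x,r)$ contains a ball of radius $\kappa r$ for all $x\in E$ and $r<R_0$.

\smallskip
\emph{Throughout, $d\ge1$, $\alpha\in(0,2)$, $F\subset\R^d$ is closed, and $\Sigma\subset F$ is a non-empty Borel set such that $F\setminus\Sigma$ is $\kappa$-fat and dense in $F$. The Assouad codimension $\gamma:=d-\dim_{\rm A}(\Sigma)$ is assumed to be positive.}
\smallskip

Put $\delta(x):=\operatorname{dist}(x,\Sigma)\wedge1$ and $D:=F\setminus\overline\Sigma$. The set $F\setminus D$ is Lebesgue null. A \emph{blow-up weight} is a continuous non-decreasing function $\Phi:[0,\infty)\to[1,\infty)$ such that $\Phi(0)=1$ and, for some $b\ge0$ and $C_0\ge1$,
\begin{equation}\label{e:scal}
\Phi(r)/\Phi(s)\le C_0(r/s)^b,\qquad 0<s\le r.
\end{equation}
Its upper index $\ub$ is the infimum of such $b$. Its lower index $\lb$ is the supremum of those $b$ for which $\Phi(r)/\Phi(s)\ge c(r/s)^b$ for some $c>0$ and all $1\le s\le r$. We consider symmetric Borel kernels $J$ satisfying the following assumption.

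\medskip\noindent{\bf (A)} There are a blow-up weight $\Phi$ with $\ub<\gamma$ and a constant $C_1\ge1$ such that
\[
C_1^{-1}J(x,y)\le\frac1{|x-y|^{d+\alpha}}\,\Phi\Big(\frac{(|x-y|\wedge1)^2}{\delta(x)\delta(y)}\Big)\le C_1J(x,y),\qquad x,y\in D.
\]

Let
\[
\sE(u,v):=\frac12\int_{F\times F}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy,
\]
and let $\sF$ be the closure of ${\rm Lip}_c(F)$ with respect to $\sE+\|\cdot\|_2^2$. Then $(\sE,\sF)$ is a regular Dirichlet form on $L^2(F)$; see \cite{CKSV} and Subsection \ref{ss:meyer}. By \cite[Theorem 1.2]{CKSV}, if in addition $\ub<\alpha$, it has a continuous heat kernel, and for $t\le1$,
\begin{equation}\label{e:old}
p(t,x,y)\asymp t^{-d/\alpha}\wedge\bigg[\frac t{|x-y|^{d+\alpha}}\,\Phi\Big(\frac{(|x-y|\wedge1)^2}{(\delta(x)\vee t^{1/\alpha})(\delta(y)\vee t^{1/\alpha})}\Big)\bigg].
\end{equation}

To state our results, define for $r\in(0,1]$ and $x\in D$
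\[
L(r):=1+\int_1^{1/r}\frac{\Phi(u)}{u^{1+\alpha}}\,du,\qquad \Lambda(r):=r^{-\alpha}L(r),\qquad\lambda(x):=\Lambda(\delta(x)).
\]
Up to constants, $\lambda(x)$ is the rate at which the process leaves $B(x,\delta(x)/2)$. For $t\in(0,1]$ define $\rho_t$ by $\Lambda(\rho_t)=1/t$, and put $\delta_t:=\delta\vee\rho_t$. If $\Phi(r)=1\vee r^\beta$, then
\[
\rho_t\asymp t^{1/\alpha}\ \ (\beta<\alpha),\qquad \rho_t\asymp(t\log(e/t))^{1/\alpha}\ \ (\beta=\alpha),\qquad\rho_t\asymp t^{1/\beta}\ \ (\beta>\alpha).
\]
The long jumps are described by
\[
R(x,y):=|x-y|+\delta(x)+\delta(y),\qquad\hJ(x,y):=\frac1{R(x,y)^{d+\alpha}}\,\Phi\Big(\frac{(R(x,y)\wedge1)^2}{\delta(x)\delta(y)}\Big).
\]
Let $R_t$ and $\hJ_t$ be defined in the same way with $\delta_t$ in place of $\delta$, and set
\[
H_1(t,x,y):=t\hJ_t(x,y),\qquad H_{n+1}(t,x,y):=\int_FH_n(t,x,z)H_1(t,z,y)\,dz.
\]
Finally, let $\widetilde p(t,x,y)$ be the right-hand side of \eqref{e:old} with $\delta\vee t^{1/\alpha}$ replaced by $\delta_t$, and let $p_\alpha(t,x,y):=t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$. Our main result is the following.

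\begin{thm}\label{t:main}
Suppose that {\bf (A)} holds with $\Phi(r)=1\vee r^\beta$, where $0\le\beta<\gamma$. For $a>0$ put
\[
Q_a(t,x,y):=e^{-at(\lambda(x)\wedge\lambda(y))}\,\widetilde p(t,x,y)+H_2(t,x,y)+H_3(t,x,y).
\]
Then $(\sE,\sF)$ has a heat kernel that is continuous in $(x,y)\in D\times D$, and there are $a,A,C>0$ such that
\begin{equation}\label{e:main}
C^{-1}Q_A(t,x,y)\le p(t,x,y)\le CQ_a(t,x,y),\qquad t\in(0,1],\ x,y\in D.
\end{equation}
If $2\beta\le d+\alpha$, the term $H_3$ may be omitted.
\end{thm}

For general weights more jumps enter the estimate. With $z_0=x$ and $z_n=y$, put
\[
S^a_n(t,x,y):=t^n\int_{F^{n-1}}\exp\Big(-at\min_{0\le i\le n}\lambda(z_i)\Big)\frac{\prod_{i=1}^n\hJ(z_{i-1},z_i)}{\prod_{i=0}^n(1+t\lambda(z_i))}\,dz_1\cdots dz_{n-1}.
\]

\begin{thm}\label{t:gen}
Suppose that {\bf (A)} holds with $\alpha<\lb\le\ub<\gamma$. Then $(\sE,\sF)$ has a heat kernel that is continuous in $(x,y)\in D\times D$, and there is $n_0=n_0(d,\alpha,\gamma,\lb,\ub)$ such that \eqref{e:main} holds with
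\[
Q_a(t,x,y):=e^{-at(\lambda(x)\vee\lambda(y))}p_\alpha(t,x,y)+\sum_{n=1}^{n_0}S_n^a(t,x,y).
\]
\end{thm}

Each of these estimates implies that the heat kernels $p,p'$ of any two jump kernels satisfying {\bf (A)} with the same $\Phi$ obey, for some $a,C,T>0$,
\begin{equation}\label{e:stab}
p'(t,x,y)\le Cp(at,x,y)\qquad\text{for all }t\le T\text{ and a.e. }x,y.
\end{equation}
One would like to have such an estimate for every weight with $\ub<\gamma$. This is impossible.

\begin{thm}\label{t:opt}
(i) If {\bf (A)} holds and $\ub\ge\alpha$, then \eqref{e:old} fails on $(0,1]\times D\times D$.

(ii) Let $\alpha<b<d$, $F=\overline{B(0,1)}$ and $\Sigma=\{0\}$. There are a blow-up weight $\Phi$ with $\ub\le b$ and two kernels satisfying {\bf (A)} with this $\Phi$ such that \eqref{e:stab} fails for all $a,C,T>0$.
\end{thm}

\begin{remark}
(i) For $\beta<\alpha$, Theorem \ref{t:main} is a reformulation of \eqref{e:old}. The new range is $\alpha\le\beta<\gamma$. The term $H_3$ cannot be omitted in general, and for regular $\Sigma$ the form is trivial when $\beta\ge\gamma$; see Section \ref{s:ex}.

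(ii) In \cite{CKSV} distances are truncated at a level $A_0\in(0,\infty]$. By \eqref{e:scal}, our choice $A_0=1$ is no restriction if $A_0<\infty$ or $F$ is bounded. If $A_0=R_0=\infty$ and $\beta\ge\alpha$, then $J(x,\cdot)$ is not integrable at infinity, and no non-zero function in ${\rm Lip}_c(F)$ has finite energy.

(iii) By the semigroup property, both theorems give $p(t,x,y)\asymp(1+|x-y|)^{-d-\alpha}$ for $1\le t\le T$. For bounded $F$ the form is conservative, and this holds for all $t\ge1$. We do not treat $t\to\infty$ for unbounded $F$.
\end{remark}

The proofs use Meyer's construction \cite{Me,BGK} to obtain the process from a stable-like one by adding jumps at an unbounded rate. Between added jumps it is a stable-like process with a supercritical killing potential. For the fractional Laplacian with such a potential at one point, heat kernel estimates are due to Cho and Song \cite{CS}. Two-jump terms were found, for a different reason, for jump kernels that decay at the boundary \cite{CKSV3}.

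Section \ref{s:pre} collects elementary estimates. In Section \ref{s:form} we bound $p$ on both sides by series over chains of long jumps, losing a constant factor per jump. In Section \ref{s:hke} we sum these series. When $\beta=\alpha$, the number of jumps needed to get away from $\Sigma$ is unbounded, and we remove the resulting loss by a probabilistic argument. Section \ref{s:ex} contains examples, and Section \ref{s:opt} the proof of Theorem \ref{t:opt}.

We write $B_F(x,r):=B(x,r)\cap F$, $B_x:=B_F(x,\delta(x)/2)$ and $W(x,y):=(1+|x-y|)^{-d-\alpha}$. Positive constants $c,C$ may change from line to line. They do not depend on $t$, on the points, or on the number $n$ of jumps. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.

\section{Preliminary results}\label{s:pre}

\subsection{Geometric facts}
By fatness there is $c_0>0$ such that
\begin{equation}\label{e:fat}
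\text{each }B_F(x,r),\ x\in F,\ r\le1,\text{ contains a ball }O(x,r)\text{ of radius }c_0r\text{ on which }\delta\ge c_0r.
\end{equation}
By \cite[Lemma 2.7(i)]{CKSV}, for $0\le\theta<\gamma$,
\begin{equation}\label{e:aik}
\int_{B_F(x,r)}\delta(y)^{-\theta}dy\lesssim r^d\,(\delta(x)\vee(r\wedge1))^{-\theta},\qquad x\in F,\ r>0.
\end{equation}
By H\"older's inequality the constant is uniform for $\theta$ in compact subsets of $[0,\gamma)$. We usually apply \eqref{e:aik} on the \emph{shells} $\{y:s<R(x,y)\le2s\}$, $s=2^i\delta(x)$, $i\ge0$, or on their analogues for $R_t$. Sums over $s$ are always dyadic.

Both $R$ and $R_t$ satisfy the triangle inequality. Hence, if $k$ is non-increasing and $k(r/2)\lesssim k(r)$, then $K=k(R)$ and $K=k(R_t)$ satisfy
\begin{equation}\label{e:3g}
K(x,z)K(z,y)\lesssim K(x,y)\big(K(x,z)+K(z,y)\big).
\end{equation}
The same holds for $W$, and so by \eqref{e:aik},
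\begin{equation}\label{e:WW}
\int_FW(x,z)W(z,y)\delta(z)^{-\theta}dz\lesssim W(x,y),\qquad0\le\theta<\gamma.
\end{equation}

\subsection{Estimates on the jump kernel}
Fix $b<\gamma$ for which \eqref{e:scal} holds. By \eqref{e:scal},
\begin{equation}\label{e:PL}
s^{-\alpha}\Phi(s/r)\lesssim\Lambda(r),\qquad r\le s\le1.
\end{equation}
If $\ub<\alpha$, then $L\asymp1$. Otherwise we take $b>\alpha$. In that case $L(r)-L(s)\lesssim s^\alpha\Phi(1/s)(s/r)^{b-\alpha}$ for $r\le s$, so that
\begin{equation}\label{e:Lam}
(s/r)^\alpha\le\Lambda(r)/\Lambda(s)\lesssim(s/r)^b,\qquad r\le s\le1.
\end{equation}

\begin{lem}\label{l:J}
For $x,y\in D$ the following hold.

(i) $J(x,y)\asymp|x-y|^{-d-\alpha}+\hJ(x,y)$.

(ii) $\lambda(z)\asymp\lambda(x)$ and $\hJ(z,y)\asymp\hJ(x,y)$ for $z\in B_x$.

(iii) $\int_F\hJ(x,z)dz\asymp\lambda(x)$.

(iv) $\hJ(x,y)\lesssim\lambda(x)\delta(y)^{-d}W(x,y)$.
\end{lem}
\begin{proof}
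If $y\notin B_x$, then $R(x,y)\asymp|x-y|$. If $y\in B_x$, then $R(x,y)\asymp\delta(x)\asymp\delta(y)$ and the arguments of $\Phi$ are bounded. This gives (i), and (ii) is immediate from scaling. With $R=R(x,y)$, \eqref{e:scal} yields
\begin{equation}\label{e:split}
\frac1{R^{d+\alpha}}\Phi\Big(\frac{R\wedge1}{\delta(x)}\Big)\le\hJ(x,y)\lesssim\frac1{R^{d+\alpha}}\Phi\Big(\frac{R\wedge1}{\delta(x)}\Big)\Big(\frac{R\wedge1}{\delta(y)}\Big)^b.
\end{equation}
Since $b\le d$, this and \eqref{e:PL} give (iv). By \eqref{e:aik}, the integral in (iii) is at most a constant times $\sum_{s\ge\delta(x)}s^{-\alpha}\Phi((s\wedge1)/\delta(x))\asymp\lambda(x)$. For the lower bound, integrate over the balls $O(x,s)$, $\delta(x)\le s\le1$. On $O(x,s)$ we have $\delta\asymp R(x,\cdot)\asymp s$, so these balls have bounded overlap.
\end{proof}

Parts (i) and (iv) use only that $\delta$ is $1$-Lipschitz with values in $(0,1]$. So their analogues hold for $\delta_t$.

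Write $x\sim y$ if $y\in B_x$ and $x\in B_y$, and define
\[
N_a(t,x,y):=e^{-at(\lambda(x)\vee\lambda(y))}p_\alpha(t,x,y)\1_{\{x\sim y\}}.
\]
All $y\in B_F(x,\delta(x)/3)$ satisfy $x\sim y$, and the integral of $p_\alpha(t,x,\cdot)$ over this ball is at least $c(1+t\lambda(x))^{-d/\alpha}$. Thus for every $a>0$ there is $a'>0$ such that
\begin{equation}\label{e:N}
e^{-a't\lambda(x)}\lesssim\int_FN_a(t,x,y)\,dy\lesssim e^{-at\lambda(x)},\qquad t\le1.
\end{equation}

\section{Analysis of the Dirichlet form}\label{s:form}

In this section $\Phi$ is any blow-up weight satisfying \eqref{e:scal} with $\alpha<b<\gamma$. Juxtaposition denotes composition of kernels on $F$, and $(f*g)(t):=\int_0^tf(s)g(t-s)ds$.

\subsection{Meyer's decomposition}\label{ss:meyer}
Define
\[
J^0(x,y):=\frac{|x-y|^{-d-\alpha}J(x,y)}{|x-y|^{-d-\alpha}+\hJ(x,y)},\qquad J^1:=J-J^0,\qquad V(x):=\int_FJ^1(x,y)dy.
\]
By Lemma \ref{l:J}, $J^0\asymp|x-y|^{-d-\alpha}$, $J^1\asymp\hJ$ and $V\asymp\lambda$. Let $\sE^0$ be the stable-like Dirichlet form on the $d$-set $F$ with kernel $J^0$; it has ${\rm Lip}_c(F)$ as a core. By \cite{CK03}, it generates a conservative Feller process $Y$ with a continuous density $p^0$, and for $t,r\le1$,
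\begin{equation}\label{e:CK}
p^0(t,x,y)\asymp p_\alpha(t,x,y),\qquad\P^x\big(Y\text{ stays in }B(x,r)\text{ up to time }cr^\alpha\big)\ge\tfrac12.
\end{equation}
The constants depend on $J^0$ only through its bounds. By \eqref{e:Lam} and \eqref{e:aik}, $\int_{B_F(x,r)}\lambda\lesssim r^d\lambda(x)$ for all $r$. Hence $V\in L^1_{\rm loc}(F)$ and
\begin{equation}\label{e:A1}
\int_Fp^0(t,x,z)V(z)\,dz\lesssim\lambda(x),\qquad t\le1.
\end{equation}

Let $\E_t^{x,y}$ denote expectation for the bridge of $Y$ from $x$ to $y$ in time $t$. For $x,y\in D$ put
\begin{equation}\label{e:p}
q(t,x,y):=p^0(t,x,y)\,\E_t^{x,y}e^{-\int_0^tV(Y_s)ds},\qquad p:=\sum_{n\ge0}(qJ^1)^{*n}*q.
\end{equation}
Let $X$ be the process that runs as $Y$, is killed at rate $V$, and is restarted from the law $J^1(z,w)dw/V(z)$ when killed at $z$. If the restarts accumulate, it is sent to a cemetery. Then $X$ is a strong Markov process with jump kernel $J$ and transition density $p$ \cite{Me,BGK}. The kernel $p$ is symmetric and satisfies the Chapman--Kolmogorov equation pointwise, because $q$ does; cf.\ \cite{BS}.

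\begin{prop}
The kernel $p$ in \eqref{e:p} is the heat kernel of $(\sE,\sF)$.
\end{prop}
\begin{proof}
By \cite[Theorems 6.1.1 and 6.1.2]{FOT}, $q$ is the heat kernel of $\sE^V(u,u):=\sE^0(u,u)+\int Vu^2$, and ${\rm Lip}_c(F)$ is dense in its domain $\sF^V$. We have $|\langle J^1u,v\rangle|^2\le\int Vu^2\int Vv^2$ and $\sE=\sE^V-\langle J^1\cdot,\cdot\rangle\le2\sE^V$ on $\sF^V$. So $\sE$ is finite on ${\rm Lip}_c(F)$, it is closable by Fatou's lemma, and $\sF^V$ is dense in $\sF$.

Let $G^V_\mu$ be the resolvent of $\sE^V$, let $0\le f\in L^2(F)$, and let $0<\theta<1$. The series $u_\theta:=\sum_n\theta^n(G^V_\mu J^1)^nG^V_\mu f$ converges in $\sF^V$, and
\[
\theta\sE(u_\theta,v)+(1-\theta)\sE^V(u_\theta,v)+\mu\langle u_\theta,v\rangle=\langle f,v\rangle,\qquad v\in\sF^V.
\]
Taking $v=u_\theta$ shows that, as $\theta\uparrow1$, $u_\theta$ is bounded in $\sF$ and $(1-\theta)\sE^V(u_\theta,u_\theta)$ is bounded. Hence the middle term tends to $0$ for fixed $v$, and the increasing limit of $u_\theta$ is the resolvent of $\sE$ applied to $f$. So the two semigroups have the same Laplace transform. They agree for a.e.\ $t$, and then for all $t$ by the semigroup property.
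\end{proof}

\subsection{Bounds by chains of jumps}
Let $E_a(t)$ be multiplication by $e^{-at\lambda}$, and let $I_n^a:=(E_a\hJ)^{*n}*E_a$. That is, with $z_0=x$ and $z_n=y$,
\[
I_n^a(t,x,y)=\int_{F^{n-1}}\prod_{i=1}^n\hJ(z_{i-1},z_i)\int_{s_0+\dots+s_n=t}e^{-a\sum_is_i\lambda(z_i)}\,ds_1\cdots ds_n\,dz_1\cdots dz_{n-1}.
\]

\begin{prop}\label{p:series}
There are $a,A,c,C>0$, depending only on $F,\Sigma,\alpha,b,C_0,C_1$ and an upper bound for $\Phi(1)$, such that
\begin{equation}\label{e:low}
p(t,x,y)\ge ce^{-At(\lambda(x)\vee\lambda(y))}p_\alpha(t,x,y)+\sum_{n\ge1}c^nI_n^A(t,x,y),\qquad t\le1.
\end{equation}
If $L(0+)=\infty$, then there is also $t_0>0$ such that
\begin{equation}\label{e:up}
p(t,x,y)\le CN_a(t,x,y)+\sum_{n\ge1}C^nI_n^a(t,x,y),\qquad t\le t_0.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{e:N} and Lemma \ref{l:J}(ii),
\begin{equation}\label{e:NJ}
E_{a'}\hJ\lesssim N_a\hJ\lesssim E_a\hJ,\qquad\hJ E_{a'}\lesssim\hJ N_a\lesssim\hJ E_a.
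\end{equation}

\emph{Lower bound.} We use the standard 3P argument. By \eqref{e:CK}, $p^0(s,x,z)\wedge p^0(t-s,z,y)\lesssim p^0(t,x,y)$. With \eqref{e:A1} this gives $\E_t^{x,y}\int_0^tV(Y_s)ds\lesssim t(\lambda(x)\vee\lambda(y))$. By Jensen's inequality, $q\gtrsim e^{-Ct(\lambda(x)\vee\lambda(y))}p_\alpha$. Insert this into \eqref{e:p} and use \eqref{e:NJ}.

\emph{Upper bound.} Choose $a$ so that $V\ge2a\lambda(x)$ on $B_x$ for all $x$. Put $j:=R^{-d-\alpha}\le\hJ$. Let $\delta(x)\le\delta(y)$ and $\mu:=2a\lambda(x)$. Take bridge expectations in the identity
\[
e^{-\int_0^tV(Y_r)dr}=e^{-\mu t}+\int_0^te^{-\mu s}(\mu-V(Y_s))e^{-\int_s^tV(Y_r)dr}ds.
\]
Since $\mu-V\le\mu\1_{F\setminus B_x}$, we get
\[
q(t,x,y)\le e^{-\mu t}p^0(t,x,y)+\int_0^t\mu e^{-\mu s}\int_{F\setminus B_x}p^0(s,x,z)q(t-s,z,y)\,dz\,ds.
\]
Here $p^0(s,x,z)\lesssim sj(x,z)$ for $z\notin B_x$, and $\mu se^{-\mu s}\lesssim e^{-as\lambda(x)}$. Moreover $te^{-\mu t}j(x,y)\le I_1^a(t,x,y)$, because $\lambda(x)\ge\lambda(y)$. Hence
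\begin{equation}\label{e:q}
q\le C_2\big(N_a+I_1^a+E_aj*q\big)\qquad\text{at all points with }\delta(x)\le\delta(y).
\end{equation}
By \eqref{e:NJ}, for large $C_3$ the symmetric kernel $\bar q:=C_2N_a+\sum_{n\ge1}C_3^nI_n^a$ satisfies the reverse of \eqref{e:q}. So $u:=(q-\bar q)_+$ is symmetric, and $u\le C_2E_aj*u$ when $\delta(x)\le\delta(y)$.

Let $M$ be the supremum of $u/j$ over $(0,t_0]\times D\times D$. It is finite. Indeed, if $x\not\sim y$, then $q\le p^0\lesssim j$. If $x\sim y$, then \eqref{e:q} gives $u\le C_2\delta(x)^{-d-\alpha}\lesssim j$.

For $\delta(x)\le\delta(y)$, \eqref{e:3g} gives $\int j(x,z)j(z,y)dz\lesssim\delta(x)^{-\alpha}j(x,y)$. Considering $\delta(x)\le\rho_t$ and $\delta(x)\ge\rho_t$ separately, we also have
\begin{equation}\label{e:small}
(t\wedge\lambda(x)^{-1})\,\delta(x)^{-\alpha}\le1/L(\delta(x)\wedge\rho_t).
\end{equation}
Thus $M\le CM/L(\rho_{t_0})$, and $M=0$ if $t_0$ is small. So $q\le\bar q$. Insert this into \eqref{e:p} and use \eqref{e:NJ}. Each $I_n^a$ arises in at most $2^n$ ways, and \eqref{e:up} follows.
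\end{proof}

To compute the time integrals, let $i_*$ minimize $\lambda(z_i)$ and integrate in the variables $s_i$, $i\ne i_*$. For an upper bound, use $2\sum_is_i\lambda(z_i)\ge t\lambda(z_{i_*})+\sum_{i\ne i_*}s_i\lambda(z_i)$ and $e^{-at\lambda/4}\lesssim(1+t\lambda)^{-1}$. For a lower bound, restrict to $s_i\le t/n$. This gives
\begin{equation}\label{e:IS}
c_nS_n^a\le I_n^a\le C^nS_n^{a/4}.
\end{equation}

\section{Sharp heat kernel estimates}\label{s:hke}

Until the end of the proof of Theorem \ref{t:main}, $\Phi(r)=1\vee r^\beta$. We write
\[
\rho=\rho_t,\qquad\lambda_*=\lambda(x)\wedge\lambda(y),\qquad\omega=\delta_t/\delta\ge1,
\]
and we often omit the argument $t$ of $H_n$. Let $k(r):=r^{-d-\alpha}(r\wedge1)^{2\beta}$, $K:=k(R)$ and $K_t:=k(R_t)$. Then
\[
\hJ(x,y)=\delta(x)^{-\beta}\delta(y)^{-\beta}K(x,y),\qquad H_1(x,y)=t\delta_t(x)^{-\beta}\delta_t(y)^{-\beta}K_t(x,y).
\]
We use three elementary facts. First,
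\begin{equation}\label{e:abs}
\omega^\alpha\le1+t\lambda,\qquad R(x,y)\le R_t(x,y)\le3(\omega(x)\wedge\omega(y))R(x,y).
\end{equation}
So a factor $e^{-at\lambda(z)}$ absorbs any power of $\omega(z)$, and allows $K(z,\cdot)$ and $K_t(z,\cdot)$ to be interchanged, at the cost of changing $a$.

Second, put $\eps_0:=\frac12(\alpha\wedge(\gamma-\beta))$. By \eqref{e:aik}, uniformly in $\eps\in[0,\eps_0]$,
\begin{equation}\label{e:shell}
\int_{s<R(x,z)\le2s}K(x,z)\delta(z)^{-\beta-\eps}dz\lesssim s^{-\alpha}(s\wedge1)^{\beta-\eps}.
\end{equation}
The same holds for $R_t$ and $K_t$, in which case only $s\ge\rho$ occurs.

Third, suppose that $f\ge0$ and $f(z)\asymp f(z')$ for $|z-z'|\le\rho$. Averaging over balls of radius $\rho$ and using \eqref{e:fat} and \eqref{e:aik}, we get
\begin{equation}\label{e:avg}
\int_Ff\omega^\beta\lesssim\int_Ff\lesssim\int_{\{\delta\ge c_0\rho\}}f.
\end{equation}

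\begin{lem}\label{l:H}
(i) We have $\widetilde p\asymp p_\alpha+H_1$. Up to constant factors and changes of $a$, $Q_a$ may be replaced by $N_a+e^{-at\lambda_*}H_1+H_2+H_3$.

(ii) If $2\beta\le d+\alpha$, then $H_2\lesssim H_1$ and $H_3\lesssim H_2$. If $\beta=\alpha$, then $H_2\lesssim H_1/L(\rho)$.

(iii) If $\delta(x)\le\rho$, then $H_2(x,y)\gtrsim H_1(x,y)/L(\rho)$.
\end{lem}
\begin{proof}
(i) Lemma \ref{l:J}(iv) for $\delta_t$ gives $H_1\lesssim\rho^{-d}\le t^{-d/\alpha}$. So the first claim follows from Lemma \ref{l:J}(i) for $\delta_t$. If $x\not\sim y$, then $p_\alpha\lesssim tR^{-d-\alpha}\lesssim(\omega(x)\wedge\omega(y))^{d+\alpha}H_1$, and \eqref{e:abs} gives the second claim.

(ii) Now $k$ is non-increasing. By \eqref{e:3g} and \eqref{e:shell},
\[
H_2/H_1\lesssim\sup_x\int_FK_t(x,z)\,t\delta_t(z)^{-2\beta}dz\lesssim t\rho^{-\beta}\sum_{s\ge\rho}s^{-\alpha}(s\wedge1)^\beta\asymp t\Lambda(\rho)=1.
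\]
Composing with $H_1$ gives $H_3\lesssim H_2$. If $\beta=\alpha$, the inequality $\delta_t^{-\alpha}\le\rho^{-\alpha}(\rho/\delta)^{\eps_0}$ improves the bound to $t\rho^{-\alpha}=1/L(\rho)$.

(iii) Integrate over $z\in B_F(x,\rho)$, where $H_1(x,z)\asymp t\rho^{-d-\alpha}$ and $H_1(z,y)\asymp H_1(x,y)$.
\end{proof}

In the next three subsections $\alpha\le\beta<\gamma$, so that $L(0+)=\infty$, and $t$ is small. The definition of $\Lambda$ gives
\begin{equation}\label{e:h}
1+t\lambda\gtrsim\omega^\beta,\qquad\text{and }1+t\lambda\asymp\omega^\beta\text{ if }\beta>\alpha\text{ or }\delta\ge\rho^2.
\end{equation}

\subsection{Lower estimate}
\begin{lem}\label{l:low}
There is $A>0$ such that $p(t,x,y)\gtrsim Q_A(t,x,y)$ whenever $\beta>\alpha$ or $\delta(x)\wedge\delta(y)\ge\rho^2$.
\end{lem}
\begin{proof}
By \eqref{e:low} and \eqref{e:IS}, $p\gtrsim N_A+S_1^A+S_2^A+S_3^A$. By \eqref{e:h} and \eqref{e:abs}, $S_1^A\gtrsim e^{-(A+1)t\lambda_*}H_1$. For $n=2,3$, restrict the integral defining $S_n^A$ to $\delta(z_i)\ge c_0\rho$, $0<i<n$. There $\omega(z_i)$ and $t\lambda(z_i)$ are bounded, so the integrand is comparable to that of $H_n$. By \eqref{e:avg}, $S_n^A\gtrsim H_n$.
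\end{proof}

\subsection{Upper estimate}
Let $\Theta_t:=1$ if $\beta>\alpha$, and $\Theta_t:=(1\vee(\rho^2/\delta))^\alpha$ if $\beta=\alpha$.

\begin{lem}\label{l:up}
There is $a>0$ such that $p(t,x,y)\lesssim\Theta_t(x)\Theta_t(y)Q_a(t,x,y)$.
\end{lem}
\begin{proof}
By \eqref{e:up} and \eqref{e:IS} it suffices to bound $\sum_nC^nS_n^a$. Put $\mu(dz):=t\delta_t(z)^{-\beta}\delta(z)^{-\beta}dz$. By \eqref{e:h},
\begin{equation}\label{e:SK}
S_n^a(t,x,y)\le\frac{C^nt}{\delta_t(x)^\beta\delta_t(y)^\beta}\int e^{-at\min_i\lambda(z_i)}\prod_{i=1}^nK(z_{i-1},z_i)\,\mu(dz_1)\cdots\mu(dz_{n-1}).
\end{equation}

\emph{Case 1: $2\beta\le d+\alpha$.} Fix $\eta>0$. We claim that for all small $t$ there is a function $\psi$ with $1\le\psi\le C(\eta)\Theta_t$ and
\begin{equation}\label{e:lyap}
\int_FK(x,z)\psi(z)\mu(dz)\le\eta\psi(x),\qquad x\in D.
\end{equation}
If $\beta>\alpha$, take $\psi=1$ and $\eps=\eps_0\wedge\frac{\beta-\alpha}2$. Then $t\delta_t^{-\beta}\lesssim(\rho/\delta)^\eps$, so the integral is at most $C\rho^\eps$ by \eqref{e:shell}.

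If $\beta=\alpha$, take $\psi=\omega^\eps$ with $0<\eps\le\eps_0$. Then $t\delta_t^{-\alpha}\psi\le L(\rho)^{-1}\min\{(\rho/\delta)^\eps,(\rho/\delta)^{\eps_0}\}$. By \eqref{e:shell}, the integral is at most
\[
\frac C{L(\rho)}\Big(1+\sum_{\delta(x)\le s\le\rho}(\rho/s)^\eps\Big)\le\frac{C}{\eps L(\rho)}\,\psi(x),
\]
with $C$ independent of $\eps$. Choose $\eps=C/(\eta L(\rho))$. Since $L(\rho)=1+\log(1/\rho)$, we have $\psi\le\rho^{-\eps}\Theta_t\le e^{C/\eta}\Theta_t$. This proves the claim.

Let $K^{(n)}$ be the $n$-fold composition of $K$ with respect to $\mu$. Every chain from $x$ to $y$ has a link with $R\ge R(x,y)/n$, and on this link $K\le n^{d+\alpha}K(x,y)$. Integrating the two remaining parts of the chain by \eqref{e:lyap}, we get
\[
K^{(n)}(x,y)\le n^{d+\alpha+1}\eta^{n-1}\psi(x)\psi(y)K(x,y).
\]
Bound the exponential in \eqref{e:SK} by $e^{-at\lambda_*}+\sum_{0<i<n}e^{-at\lambda(z_i)}$, and cut the chain at $z_i$ in the $i$-th term. If $\eta$ is small, we obtain
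\[
\sum_nC^nS_n^a\lesssim\frac{t\psi(x)\psi(y)}{\delta_t(x)^\beta\delta_t(y)^\beta}\Big[e^{-at\lambda_*}K(x,y)+\int_FK(x,z)K(z,y)\psi(z)^2e^{-at\lambda(z)}\mu(dz)\Big].
\]
By \eqref{e:abs} and $\Theta_t\le\omega^\alpha$, this is at most $C\Theta_t(x)\Theta_t(y)(e^{-at\lambda_*/2}H_1+H_2)$.

\emph{Case 2: $2\beta>d+\alpha$.} Here $\beta>\alpha$. With $\sigma:=R_t\wedge1$, we have $K\lesssim K_t\asymp\sigma^{2\beta-d-\alpha}W$. So \eqref{e:SK} and \eqref{e:avg} give $S_1^a\lesssim e^{-at\lambda_*}H_1$ and $S_n^a\le C^nH_n$. For any four points,
\begin{equation}\label{e:four}
\sigma(x,v)\sigma(v,w)\sigma(w,y)\le4\max\{\sigma(x,y),\ \sigma(x,v)\sigma(v,y),\ \sigma(x,w)\sigma(w,y)\}.
\end{equation}
As $\sigma\le1$, this is clear if $\sigma(w,y)\le2\sigma(x,y)$ or $\sigma(v,w)\le2\sigma(v,y)$. Otherwise the triangle inequality gives $\sigma(x,w)\ge\sigma(w,y)/2\ge\sigma(v,w)/4$, and \eqref{e:four} follows again.

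Put $m:=\rho^{\eps_0}$. Since $t\delta_t^{-2\beta}\lesssim m\delta^{-\beta-\eps_0}$, \eqref{e:four} and \eqref{e:WW} give $H_3\lesssim m^2H_1+mH_2$. Composing with $H_1$ repeatedly, we obtain
\[
H_{n+2}+mH_{n+1}\le Cm(H_{n+1}+mH_n),\qquad n\ge1.
\]
As $m\to0$ when $t\to0$, it follows that $\sum_{n\ge2}C^nH_n\lesssim H_2+H_3$ for small $t$.
\end{proof}

\subsection{The critical case}
Let $\beta=\alpha$. It remains to deal with points of $U:=\{z\in D:\delta(z)<\rho^2\}$. Put
\[
\ell(z):=1+\log(1/\delta(z)),\qquad\ell_t:=L(\rho),\qquad\pi(z,dw):=K(z,w)\delta(w)^{-\alpha}dw.
\]
Then $\lambda=\delta^{-\alpha}\ell$ and $t=\rho^\alpha/\ell_t$. By Lemma \ref{l:H}, we may replace $Q_a$ by
\[
\bQ_a:=N_a+(e^{-at\lambda_*}+\ell_t^{-1})H_1.
\]
For $s\in[t/2,t]$ we have $\rho_s\le\rho_t\lesssim\rho_s$. Hence $\Theta_s\le\Theta_t$ and $\bQ_a(t)\lesssim\bQ_a(s)\lesssim\bQ_{a/2}(t)$. If $\delta(z)\le4\rho^2$, then $t\lambda(z)\ge(4\rho)^{-\alpha}$, so $e^{-at\lambda(z)}$ is smaller than any power of $t$. Therefore
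\begin{equation}\label{e:neg}
N_a(t,z,y)+e^{-at\lambda(z)}H_1(z,y)\lesssim\ell_t^{-1}H_1(z,y)\qquad\text{if }\delta(z)\le4\rho^2.
\end{equation}

Let $\tau$ be the exit time of $X$ from $B(X_0,\delta(X_0)/4)$, and put $Z:=X_\tau$.

\begin{lem}\label{l:step}
For small $t$, all $z\in U$ and all $y\in D$, the following hold.

(i) $\E^z\tau\asymp1/\lambda(z)$, and on $F\setminus B_z$,
\[
\P^z(Z\in dw)\asymp\P^z(Z\in dw,\ \tau\le t/4)\asymp\pi(z,dw)/\ell(z).
\]

(ii) $\P^z(Z\notin U)\asymp\ell_t/\ell(z)$.

(iii) $\E^z[\ell(Z);Z\in U]\le\ell(z)-1$.

(iv) $\E^z[1\wedge(|Z-z|/\rho);Z\in U]\lesssim1/\ell(z)$.

(v) $\E^z[K_t(Z,y);Z\in U]\le(1-c\ell_t/\ell(z))K_t(z,y)$.
\end{lem}
\begin{proof}
(i) By the L\'evy system formula, $\P^z(Z\in dw,\tau\le s)\asymp\E^z[\tau\wedge s]\,\hJ(z,w)dw$ on $F\setminus B_z$. Since $\int_{F\setminus B_z}\hJ(z,w)dw\ge c\lambda(z)-C\delta(z)^{-\alpha}\gtrsim\lambda(z)$, we get $\E^z\tau\lesssim1/\lambda(z)$. By \eqref{e:CK} and $V\lesssim\lambda(z)$ on $B_z$, we have $\P^z(\tau>c/\lambda(z))\ge c$. As $1/\lambda(z)\le t$, this gives $\E^z[\tau\wedge(t/4)]\gtrsim1/\lambda(z)$.

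(ii) The balls $O(z,s)$, $\rho\le s\le1$, avoid $U\cup B_z$, and each has $\pi(z,\cdot)$-measure at least $c$. This gives the lower bound. Only shells with $s\gtrsim\rho^2$ meet $F\setminus U$, so $\pi(z,F\setminus U)\lesssim\ell_t$ by \eqref{e:shell}. Finally, $B_z\setminus U$ is empty unless $\ell(z)\asymp\ell_t$.

(iii) We have $(\ell(w)-\ell(z))_+\lesssim(\delta(z)/\delta(w))^{\eps_0}$. By (i) and \eqref{e:shell}, $\E^z(\ell(Z)-\ell(z))_+\le C$. By (ii), the left-hand side of (iii) is therefore at most $\ell(z)-c\ell_t+C$.

(iv) The event $Z\in B_z$ contributes at most $\delta(z)/\rho\le\delta(z)^{1/2}\lesssim1/\ell(z)$. For the rest, use (i), \eqref{e:shell} and $\1_U\le(\rho/\delta)^{\eps_0}$. The contribution is at most
\[
\frac C{\ell(z)}\Big(\sum_{s\le\rho}\frac s\rho+\sum_{s>\rho}\rho^{\eps_0}s^{-\alpha}(s\wedge1)^{\alpha-\eps_0}\Big)\lesssim\frac1{\ell(z)}.
\]

(v) Let $f:=K_t(\cdot,y)$ and $w\in U$. If $|w-z|\le\rho$, then $|f(w)-f(z)|\lesssim f(z)|w-z|/\rho$. If $|w-z|>\rho$, then $K(z,w)\asymp K_t(z,w)$, so $K(z,w)f(w)\lesssim f(z)(K_t(z,w)+K_t(y,w))$ by \eqref{e:3g}. As in (iv), $\sup_v\int_UK_t(v,w)\delta(w)^{-\alpha}dw\lesssim1$. Thus (i) and (iv) give
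\[
\E^z[f(Z);Z\in U]\le f(z)\big(\P^z(Z\in U)+C/\ell(z)\big).
\]
Now apply (ii) and the fact that $\ell_t\to\infty$ as $t\to0$.
\end{proof}

\begin{prop}\label{p:crit}
If $\beta=\alpha$, then \eqref{e:main} holds for all small $t$.
\end{prop}
\begin{proof}
Let $x\in U$. Let $0=\tau_0<\tau_1<\cdots$ be the iterates of $\tau$, and put $Z_n:=X_{\tau_n}$ and $\nu:=\inf\{n:Z_n\notin U\}$. Summing parts (iii) and (v) of Lemma \ref{l:step} along the chain gives $\E^x\nu\le\ell(x)<\infty$ and
\begin{equation}\label{e:green}
\E^x\sum_{n<\nu}\frac{\ell_t}{\ell(Z_n)}K_t(Z_n,y)\lesssim K_t(x,y).
\end{equation}
For stopping times $T\le t/2$, the strong Markov property gives
\begin{equation}\label{e:mart}
p(t,x,y)=\E^xp(t-T,X_T,y).
\end{equation}

\emph{Upper bound.} Fix $y$, and put
\[
g:=\Theta_t\,\bQ_a(t,\cdot,y),\qquad f:=(e^{-at\lambda(y)/2}+\ell_t^{-1})H_1(\cdot,y).
\]
We show that
\begin{equation}\label{e:impl}
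p(s,\cdot,y)\le Mg\ \text{ for all }s\in[t/2,t]\qquad\Longrightarrow\qquad p(t,x,y)\lesssim Mf(x)\le M\bQ_{a/2}(t,x,y).
\end{equation}
Apply \eqref{e:mart} with $T=\tau_\nu\wedge r$, and average over $r\in(0,t/2)$. This gives $p(t,x,y)\le M\,\E^x\sum_{n<\nu}\Gamma(Z_n)$, where
\[
\Gamma(z):=\frac2t\,\E^z\int_0^\tau g(X_r)dr+\E^z[g(Z);Z\notin U].
\]
The ratio $f/K_t(\cdot,y)$ is constant on $\{\delta\le\rho\}$ and smaller elsewhere. So by \eqref{e:green} it suffices to prove that $\Gamma(z)\lesssim\ell_tf(z)/\ell(z)$ for $z\in U$.

By \eqref{e:neg}, $g\lesssim\Theta_tf(z)$ on $B_z$. Hence the first term of $\Gamma(z)$ is at most $C\rho^{2\alpha}f(z)/(t\ell(z))\lesssim\ell_tf(z)/\ell(z)$. By Lemma \ref{l:step}(ii), the contribution of $Z\in B_z\setminus U$ satisfies the same bound. It remains to show that $\int_{F\setminus U}g(w)\pi(z,dw)\lesssim\ell_tf(z)$. Outside $U$,
\[
g(w)\le f(w)+e^{-at\lambda(w)}H_1(w,y)+N_a(t,w,y).
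\]
For the first summand, $R(z,w)\vee R_t(w,y)\ge R_t(z,y)/3$ gives $K(z,w)f(w)\lesssim f(z)(K(z,w)+K_t(y,w))$. So its integral is at most $C\ell_tf(z)$ by \eqref{e:shell}. For the other two, \eqref{e:abs} gives
\[
e^{-at\lambda(w)/2}\pi(z,dw)\lesssim\ell_tH_1(z,w)\,dw.
\]
So their integrals are at most $C\ell_tH_2(z,y)$ and $C\ell_te^{-at\lambda(y)/2}H_1(z,y)$. By Lemma \ref{l:H}(ii), both are at most $C\ell_tf(z)$. This proves \eqref{e:impl}.

Lemma \ref{l:up} and \eqref{e:impl} with $M=C\Theta_t(y)$ give $p(t,x,y)\lesssim\Theta_t(y)\bQ_a(t,x,y)$ for all $x,y\in D$ and all small $t$, with a smaller $a$. By symmetry, the hypothesis of \eqref{e:impl} now holds with $M=C$. A second application proves the upper bound.

\emph{Lower bound.} Let $\varphi(s,z):=(1-4s/t-|z-x|/\rho)_+$. For $z\in U$ we have $\E^z\tau/t\lesssim\ell_t/\ell(z)$. So Lemma \ref{l:step}(ii) and (iv) give
\[
\E^z[\varphi(s+\tau,Z);Z\in U]\ge\varphi(s,z)-\frac{C\ell_t}{\ell(z)}\1_{\{\varphi(s,z)>0\}}.
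\]
Summing along the chain, and using $\varphi(0,x)=1$ and $\nu<\infty$, we get
\[
\E^x\sum_{n<\nu}\ell(Z_n)^{-1}\1_{\{\tau_n<t/4,\ |Z_n-x|<\rho\}}\gtrsim\ell_t^{-1}.
\]
If $z\in U$ and $|z-x|<\rho$, then $\pi(z,dw)\gtrsim\ell_tH_1(x,w)dw$. Thus Lemma \ref{l:step}(i) yields
\begin{equation}\label{e:exit}
\P^x(\tau_\nu\le t/2,\ Z_\nu\in dw)\gtrsim H_1(x,w)\,dw\qquad\text{on }\{\delta\ge2\rho^2\}.
\end{equation}

Suppose that $y$ is such that $p(s,w,y)\gtrsim\bQ_A(t,w,y)$ for all $w\notin U$ and $s\in[t/2,t]$. By \eqref{e:mart} and \eqref{e:exit},
\[
p(t,x,y)\gtrsim\int_{\{\delta\ge2\rho^2\}}H_1(x,w)\bQ_A(t,w,y)\,dw.
\]
On $O(x,\rho)$ we have $\bQ_A(t,w,y)\gtrsim H_1(x,y)$, so this ball contributes at least $c\ell_t^{-1}H_1(x,y)$. If $\delta(y)\ge4\rho^2$, the set $\{w:w\sim y\}$ contributes at least $ce^{-A't\lambda(y)}H_1(x,y)$ by \eqref{e:N}. In view of \eqref{e:neg}, we conclude that $p(t,x,y)\gtrsim\bQ_{A'}(t,x,y)$.

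By Lemma \ref{l:low}, the supposition holds for $y\notin U$. So the lower bound holds for all small $t$ whenever at least one of the two points lies outside $U$. By symmetry the supposition then holds for every $y$, and a second application finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:gen}}

\begin{proof}[Proof of Theorem \ref{t:main}]
The last assertion is Lemma \ref{l:H}(ii).

Let $\beta<\alpha$. By \eqref{e:old}, $p\asymp\widetilde p$, and $Q_a\lesssim\widetilde p$ by Lemma \ref{l:H}. The bound $Q_a\gtrsim\widetilde p$ is clear if $t\lambda_*\le1$. Otherwise $\delta(x),\delta(y)\le\rho\asymp t^{1/\alpha}$, and $\widetilde p\asymp H_1\lesssim H_2$ by Lemma \ref{l:H}(iii).

Let $\beta\ge\alpha$. Lemmas \ref{l:low} and \ref{l:up} and Proposition \ref{p:crit} give \eqref{e:main} for $t\le t_1$, for some $t_1>0$. For $t\in[t_1/2,1]$ we have $Q_a\asymp Q_A\asymp W$. Since $WW\asymp W$, the semigroup property extends \eqref{e:main} to $t\le1$.

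For continuity, note that by \eqref{e:A1} a restart occurs before time $\eps$ with $\P^x$-probability at most $C\eps\lambda(x)$. Hence $p(t,x,\cdot)$ is within $C\eps\lambda(x)$, in $L^1$, of $\int p^0(\eps,x,z)p(t-\eps,z,\cdot)dz$. So $x\mapsto p(t,x,\cdot)$ is continuous from $D$ to $L^1(F)$. As $p(t/3,\cdot,\cdot)$ is bounded, the identity $p(t)=p(t/3)p(t/3)p(t/3)$ gives continuity on $D\times D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Since $\lb>\alpha$, we have $\lambda\asymp\Phi(1/\delta)$ and $L(0+)=\infty$. Fix $b_0\in(\alpha,\lb)$, and $\eta\in(0,1)$ with $b\eta<(b_0-\alpha)\wedge(\gamma-b)$. Put
\[
\vartheta:=\frac{t\lambda}{1+t\lambda},\qquad\sT(x,y):=\frac{t\hJ(x,y)}{1+t\lambda(x)}.
\]
Then $t/2\le\vartheta\lesssim t^\eta\delta^{-b\eta}$. By \eqref{e:split}, with $R=R(x,z)$, we have $\sT(x,z)\lesssim\vartheta(x)R^{-d-\alpha}(R\wedge1)^{b_0+b}\delta(z)^{-b}$. Using \eqref{e:aik} on shells for $R\le1$, and \eqref{e:WW} for $R>1$, we get
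\[
\int_F\sT(x,z)\vartheta(z)W(z,y)dz\lesssim t^\eta\vartheta(x)W(x,y)\Big(1+\sum_{s\le1}s^{b_0-\alpha-b\eta}\Big)\lesssim t^\eta\vartheta(x)W(x,y).
\]
By Lemma \ref{l:J}(iv) and induction, $\sT^n(x,y)\le C^nt^{\eta(n-1)}\vartheta(x)\delta(y)^{-d}W(x,y)$ for $n\ge1$.

Cut each chain in $S_n^a$ at a point where $\lambda$ is minimal. This gives $S_n^a\le\sum_{i=0}^n\sT^iE_a(t)(\sT^{n-i})^*$, where the star denotes the transposed kernel. Since $\delta^{-2d}e^{-at\lambda}\lesssim t^{-2d/\alpha}$ and $\vartheta\ge t/2$, it follows that
\begin{equation}\label{e:Sn}
S_n^a(t,x,y)\le C^nt^{\eta(n-2)-1-2d/\alpha}\vartheta(x)\vartheta(y)W(x,y),\qquad t\le1.
\end{equation}
On the other hand, for $z\in O(x,1)$ we have $\lambda(z)\asymp1$, $\hJ(x,z)\asymp\lambda(x)$ and $\hJ(z,y)\asymp\lambda(y)W(x,y)$. Hence
\begin{equation}\label{e:S2}
S_2^a(t,x,y)\gtrsim\vartheta(x)\vartheta(y)W(x,y),\qquad t\le1.
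\end{equation}
Take $n_0\ge2+(1+2d/\alpha)/\eta$. For small $t$, \eqref{e:Sn} and \eqref{e:S2} give $\sum_{n>n_0}C^nS_n^a\lesssim S_2^a$. With Proposition \ref{p:series} and \eqref{e:IS}, this proves the estimate for small $t$. For $t$ bounded away from $0$, \eqref{e:Sn} and \eqref{e:S2} show that $Q_a\asymp W$. We conclude as in the previous proof.
\end{proof}

\section{Examples}\label{s:ex}

In this section $\Phi(r)=1\vee r^\beta$ and $\rho=\rho_t$.

\subsection{Blow-up at a Lipschitz boundary}
Let $F$ be the closure of a bounded Lipschitz open set in $\R^d$, $d\ge3$. Let $\Sigma=\partial F$ and $\alpha\le\beta<1$. If $\delta(x)\vee\delta(y)\ge\rho$, then $p\asymp\widetilde p$ by Lemma \ref{l:H}. Otherwise, the two-jump term is
\[
H_2(t,x,y)\asymp\frac{t^2\rho^{-2\beta-\alpha}}{(\rho+|x-y|)^{d+\alpha-2\beta}}\int_1^{2+|x-y|/\rho}u^{2\beta-2-\alpha}\,du.
\]
Indeed, $\int_{B_F(x,s)}\delta_t^{-2\beta}\asymp s^{d-1}\int_\rho^{2s}u^{-2\beta}du$ for $\rho\le s\le1$. Hence
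\[
H_2/H_1\asymp t\sum_{\rho\le s\le1}s^{2\beta-1-\alpha}\Big(1\wedge\frac{R_t(x,y)}s\Big)^{d+\alpha-2\beta}\int_\rho^{2s}u^{-2\beta}du,
\]
and the formula follows because $2\beta-1-\alpha<1<d+\alpha-2\beta$. Thus the estimate changes form once more at $\beta=(1+\alpha)/2$.

For fixed $t$ and $x\to\partial F$ we get $p(t,x,x)\asymp t^2\rho^{-d-2\alpha}$. This is of order $t^{-d/\alpha}(\log(e/t))^{-2-d/\alpha}$ if $\beta=\alpha$, and of order $t^{2-(d+2\alpha)/\beta}$ if $\beta>\alpha$.

\subsection{Three jumps are needed}
Let $F$ be a closed ball, let $\Sigma=\{\xi,\xi'\}$ consist of two points, and let $(2d+\alpha)/3<\beta<d=\gamma$. Suppose that $|x-\xi|\le\rho$ and $|y-\xi'|\le\rho$. Then $H_2\asymp\int_F\delta_t^{-d-\alpha}\asymp\rho^{-\alpha}$. Chains that visit first $B(\xi',\rho)$ and then $B(\xi,\rho)$ give $H_3\gtrsim\rho^{2d-3\beta}$. So $H_3/H_2\to\infty$ as $t\to0$. The first term of $Q_a$ vanishes as $x\to\xi$ and $y\to\xi'$, and therefore $H_3$ cannot be omitted.

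\subsection{The range of $\beta$}
Suppose that, for some ball $B$, the set $\{y\in B\cap F:\delta(y)<s\}$ has measure at least $cs^\gamma$ for all small $s$. This holds in both examples above. If $\beta\ge\gamma$, then $\int_{B\cap F}\hJ(x,y)dy=\infty$ for every $x\in D$. So $\sE(u,u)<\infty$ forces $\int_{B\cap F}(u(x)-u(y))^2\delta(y)^{-\beta}dy<\infty$ for a.e.\ $x$, which is possible for at most one value of $u(x)$. Hence only constants have finite energy.

\section{Proof of Theorem \ref{t:opt}}\label{s:opt}

\subsection{Proof of (i)}
Suppose that $\alpha\le\ub<\gamma$ and that \eqref{e:old} holds. Let $\delta(x)$ be small and $y\in O(x,1)$. By \eqref{e:p}, $p\ge p*J^1q$. The lower bound for $q$ in the proof of Proposition \ref{p:series}, together with \eqref{e:NJ}, gives
\[
(J^1q(s))(z,y)\gtrsim\hJ(z,y)\asymp\Phi(1/\delta(z)),\qquad z\in B_F(x,1),\ s\le1.
\]
If $\delta(x)^\alpha\le s\le1$ and $z\in B_F(x,s^{1/\alpha})$, then $\delta(z)\le2s^{1/\alpha}$, and $p(s,x,z)\gtrsim s^{-d/\alpha}$ by \eqref{e:old}. Hence
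\[
\int_{\delta(x)^\alpha}^t\Phi(s^{-1/\alpha})\,ds\lesssim p(t,x,y)\lesssim t\Phi(t^{-1/\alpha}).
\]
Let $\delta(x)\to0$. Then $h(t):=\int_0^t\Phi(s^{-1/\alpha})ds$ satisfies $th'(t)\le h(t)\le Cth'(t)$ on $(0,1]$. So $t^{-1/C}h(t)$ is non-decreasing and comparable to $t^{1-1/C}\Phi(t^{-1/\alpha})$. This gives $\ub\le\alpha(1-1/C)$, a contradiction. \qed

\subsection{Proof of (ii)}
We construct a weight for which certain transitions are made most efficiently by $k$ similar jumps, with $k$ arbitrarily large. A bounded change in the rate of those jumps then has an unbounded effect. In this proof, $c$, $C$ and the numbered constants depend only on $d,\alpha,b$.

\emph{Step 1: the weights.} Put $\eps:=\frac12\min\{\alpha,b-\alpha,d-b\}$ and $v_k:=(k!)^3$. Let $M\ge1$, to be fixed below, and choose $k_0$ with $\sum_{k\ge k_0}Mk!\,e^{-\eps v_k/2}\le1$. Define
\[
\Phi(r):=1+\sum_{k\ge k_0}k!\,e^{\alpha v_k}(1\wedge re^{-v_k})^b.
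\]
Define $\Phi'$ in the same way, with the terms of odd index multiplied by $M$. Primes refer to objects built from $\Phi'$. Both weights satisfy \eqref{e:scal} with $C_0=1$, and both are at most $2$ at $r=1$.

Let $J$ and $J'$ be the kernels in {\bf (A)} with $C_1=1$ for $\Phi$ and $\Phi'$ respectively. Since $\Phi\le\Phi'\le M\Phi$, both satisfy {\bf (A)} with the weight $\Phi$. We apply Proposition \ref{p:series} to each kernel with its own weight, so that its constants do not depend on $M$.

Put $l(z):=\log(1/|z|)$. Let $w(v):=e^{-\alpha v}\Phi(e^v)$ for $v\ge0$, and $w(v):=e^{(d-b)v}$ for $v<0$. Then $L(|z|)=1+\int_0^{l(z)}w$ and
\begin{equation}\label{e:w}
w(v)\le e^{-2\eps|v|}+\sum_{j\ge k_0}j!\,e^{-2\eps|v-v_j|},\qquad w\ge cj!\ \text{ on }[v_j-1,v_j+1]\text{ for }j\ge k_0.
\end{equation}
The same bounds hold for $w'$, with $j!$ replaced by $Mj!$ for odd $j$. Since $R(z,y)\asymp|z|\vee|y|$, polar coordinates give, for $f\ge0$,
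\begin{equation}\label{e:rad}
c\int_0^{l(z)}w(v)f(l(z)-v)dv\le|z|^\alpha\int_F\hJ(z,y)f(l(y))dy\le C\int_{-\infty}^{l(z)}w(v)f(l(z)-v)dv,
\end{equation}
and likewise with primes.

Let $k$ be even and large. By \eqref{e:w}, $L(|z|)\asymp L'(|z|)\asymp k!$ when $v_k\le l(z)\le2v_k$. Put
\[
B_i:=\{z:0\le l(z)-v_k-iv_{k-1}\le1\}\quad(0\le i\le k),\qquad\lambda_k:=e^{\alpha v_k}k!,
\]
and $G_T(x):=\int_0^T\int_{B_0}p(t,x,y)\,dy\,dt$. Note that $\lambda\asymp\lambda'\asymp\lambda_k$ on $B_0$.

\emph{Step 2: a lower bound for $G'_T$.} Fix $T\in(0,1]$. By \eqref{e:w} and \eqref{e:rad},
\[
\int_{B_{i-1}}\frac{\hJ'(z,y)}{\lambda'(z)}\,dy\ge\frac{cM(k-1)!}{k!}=\frac{cM}k,\qquad z\in B_i.
\]
For large $k$ we also have $\int_0^{T/(k+1)}e^{-As\lambda'(z)}ds\ge c/\lambda'(z)$ on every $B_i$. So the term $n=k$ of \eqref{e:low} gives
\begin{equation}\label{e:Glow}
G'_T(x)\ge c\lambda_k^{-1}(c_1M/k)^k,\qquad x\in B_k.
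\end{equation}

\emph{Step 3: an upper bound for $G_T$.} Let $\sT(z,y):=(T\wedge\lambda(z)^{-1})\hJ(z,y)$. For small $T$, integrating \eqref{e:up} gives
\begin{equation}\label{e:Gser}
G_T(x)\le C\lambda_k^{-1}\sum_{n\ge1}(C_4\sT)^n\1_{B_0}(x),\qquad x\in B_k.
\end{equation}
We construct a supersolution as a function of $u:=l(z)-v_k$. For a large constant $C_5$, define $\theta$ by $e^{\theta v_{k-1}}=k/C_5$. Then $0<\theta\le\eps/2$ for large $k$. Put
\[
\psi_0:=e^{\eps u},\qquad\psi_1:=e^{\eps u}\wedge e^{-\theta u},\qquad\psi:=\psi_1+e^{-\eps v_k/8}\psi_0.
\]
By \eqref{e:w}, $\int_\R w(v)e^{-\eps v}dv\le C$. So \eqref{e:rad} and \eqref{e:small} give $\sT\psi_0\le C\psi_0/L(\rho_T)$. Fix $T$ so small that $C_4\sT\psi_0\le\psi_0/4$. We claim that $C_4\sT\psi_1\le\psi/4$ for large $k$.

If $u\le0$, this holds because $\psi_1\le\psi_0$ everywhere, with equality at $u$. If $u\ge v_k/4$, it holds because $\sT\psi_1\le\sT1\le C$ and $\psi\ge e^{\eps v_k/8}$. Let $0\le u\le v_k/4$, and split the last integral in \eqref{e:rad} at $v=v_k/2$. For $v\le v_k/2$ we use $\psi_1(u-v)\le e^{\theta v}\psi_1(u)$, together with the following consequence of \eqref{e:w}:
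\[
\int_{-\infty}^{v_k/2}w(v)e^{\theta v}dv\le C(k-1)!\,e^{\theta v_{k-1}}=Ck!/C_5.
\]
For $v\ge v_k/2$ we have $\psi_1(u-v)\le e^{-\eps v_k/4}\le e^{-\eps v_k/8}\psi_1(u)$. As $L(|z|)\asymp k!$, we obtain $\sT\psi_1\le C(C_5^{-1}+e^{-\eps v_k/8})\psi_1$. This proves the claim if $C_5$ is large.

Thus $C_4\sT\psi\le\psi/2$. Moreover $\psi\ge c$ on $B_0$. Since $v_k=k^3v_{k-1}$, we also have $\psi\le2(C_5/k)^k$ on $B_k$ for large $k$. So \eqref{e:Gser} gives
\begin{equation}\label{e:Gup}
G_T(x)\le C\lambda_k^{-1}(C_5/k)^k,\qquad x\in B_k.
\end{equation}

\emph{Step 4: conclusion.} Take $M\ge2C_5/c_1$. By \eqref{e:Glow} and \eqref{e:Gup}, for every fixed $T'\in(0,1]$ we have $G'_{T'}\ge c2^kG_T$ on $B_k$ for all large even $k$. On the other hand, \eqref{e:stab} would make $G'_{T'}/G_T$ essentially bounded for small $T'$. Hence \eqref{e:stab} fails. \qed

\end{document}
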